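\documentclass[12pt]{iopart}

\usepackage{iopams}

\begin{document}

\title[]{Cold nuclear effects on quarkonia, from p+A to A+A without a fit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cold nuclear matter baseline of A+A collisions is usually built by multiplying two p+A modifications, whose impact parameter dependence is fitted or assumed. This article replaces both steps by inequalities. Under stated conditions, the product is shown to be a lower limit when shadowing, coherent energy loss and absorption act together. For two independently acting nuclei, the exact range of baselines allowed by p+A data is then found, in any centrality class and for any suppression that grows with thickness. In central collisions, this gives explicit limits that need only the minimum bias $R_{pA}(y)$ and $R_{pA}(-y)$.
\end{abstract}

\section{Foreword}

Quarkonium suppression in A+A collisions tells us about the quark-gluon plasma only once the share of cold nuclear matter is known. Since models disagree on this share, Granier de Cassagnac proposed to take it from data~\cite{GdC07,GdC09}. One fits the impact parameter dependence of $R_{dAu}$, and gives each nucleon-nucleon collision in Au+Au the product of the two fitted factors, taken at opposite rapidities. The PHENIX experiment used this method~\cite{PHENIX08}. The product of minimum bias factors has since become a common baseline at LHC~\cite{ALICE14,Wu26}, including for light ions~\cite{Jonas26,ALICE26}.

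Three weaknesses have appeared. First, the product is not exact. It is broken by colour filtering~\cite{KPPS} and is only approximate for coherent energy loss~\cite{AP}. Second, the shape to be fitted is unknown. Forward d+Au data disfavour a linear or exponential dependence on the nuclear thickness~\cite{PHENIX11d}. A fit of these data prefers shadowing to grow as the fifteenth power of the thickness, or as a step~\cite{MFV}, far from what its mass number dependence suggests~\cite{EPS09s}. Third, centrality selection in p+A collisions is itself biased~\cite{ALICE15,Faraday26}. What can then be said about A+A without the product rule, without a shape, and without p+A centrality?

In this paper, I determine the whole range of baselines that remains, under the hypotheses of section~\ref{S:hyp}. The simplest consequence is that, in a class of central collisions,
\begin{equation}
R^{cold}_{AA}(y) \;\geq\; 1-\gamma\,\left[\,1-R_{pA}(y)\,R_{pA}(-y)\,\right], \label{main}
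\end{equation}
where the $R_{pA}$ are minimum bias ones. The number $\gamma$ is purely geometric and cannot be lowered. It equals 1 for minimum bias and is below 1.6 for the 0--5\% and 0--20\% Au+Au classes. To my knowledge, earlier extrapolations all evaluate a chosen model or a chosen shape, and no such limit was available. The mathematical tools are classical: Chebyshev's inequality for monotonic functions~\cite{HLP}, the layer cake decomposition~\cite{LL}, and the convex hull method of moment problems~\cite{KS}.

In the following sections, I first look at one point of the transverse plane, then at the whole nucleus, and finally at RHIC and LHC data.

\section{In any collision, some notations and three hypotheses} \label{S:hyp}

Let us consider two identical spherical nuclei. Their thickness $T(s)$ does not increase with $|s|$, and $t=T/A$ is normalised to one. Nucleus 1 moves towards negative rapidity and nucleus 2 towards positive rapidity. Yields are taken at a given rapidity $y$ and integrated over $p_T$, so that the Cronin effect drops out.

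In the Glauber model, the transverse positions $s_1$ and $s_2$ of two nucleons undergoing a hard collision, each measured from the centre of its own nucleus, are independent and distributed as $t$. Brackets will denote this average. The impact parameter is $b=s_1-s_2$. Cold matter multiplies the local yield by $F(s_1,s_2)$. This factor reduces to $f(s_1)$ when nucleus 2 is replaced by a nucleon, and to $g(s_2)$ when nucleus 1 is. Minimum bias p+A collisions measure\footnote{Nuclear effects in the deuteron are neglected, so that d+Au counts as p+Au.}
\begin{equation}
R_+ = R_{pA}(y) = \langle f\rangle, \qquad R_- = R_{pA}(-y) = \langle g\rangle, \qquad \Delta_\pm = 1-R_\pm .
\end{equation}

A centrality class $C$ of A+A collisions is described by the probability $c(b)$ for an event to be selected, assumed to depend on $|b|$ only. Its share of the binary collisions and its cold baseline are
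\begin{equation}
\phi=\langle c\rangle, \qquad R_C=\langle cF\rangle/\phi . \label{RC}
\end{equation}
I call the class \emph{central} if $c$ does not increase with $|b|$. This includes minimum bias ($c=1$) and allows for a finite centrality resolution.

The method of~\cite{GdC07,GdC09} is equation~(\ref{RC}) with $F=fg$ and fitted $f$ and $g$. But the two nuclei act on the same heavy quark pair, which has unobserved properties: its size, the state it feeds down from, the kinematics of its recoil. Let $\omega$ stand for all of them, and a bar for the average over $\omega$ in p+p collisions. Then $f=\overline{f_\omega}$ and $g=\overline{g_\omega}$. Three hypotheses will be used.

\begin{itemize}
\item[(I)] \emph{Independence.} At fixed $\omega$, the nuclei do not reinforce each other's suppression, so that $F\geq\overline{f_\omega\, g_\omega}$.
\item[(S)] \emph{Suppression.} The factors $f_\omega$ and $g_\omega$ lie between 0 and 1. They depend on the distance to the centre of their nucleus, and do not decrease with it.
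\item[(O)] \emph{Ordering.} A pair that is fragile in one nucleus tends to be fragile in the other: $\overline{f_\omega\, g_\omega}\geq fg$ for all $s_1$ and $s_2$.
\end{itemize}

The product rule is the case of equality in both (I) and (O). Lower limits will be given with and without (O).

Antishadowing may violate (S), but is easily accounted for. Let us write $f_\omega=e_\omega\tilde f_\omega$, where $e_\omega\geq1$ is arbitrary and $\tilde f_\omega$ obeys (S), as well as (O) if it is used. Replacing $f_\omega$ by $\tilde f_\omega$ preserves (I). It lowers $R_+$ by at most the average enhancement $\epsilon_+=\langle\overline{e_\omega}\rangle-1$, since $f_\omega-\tilde f_\omega\leq e_\omega-1$. A constant rescaling then brings the average to $R_+-\epsilon_+$ exactly. The same goes for $g$, so all the lower limits below hold with $R_\pm$ replaced by $R_\pm-\epsilon_\pm$.

\section{At one point, the product as a lower limit} \label{S:local}

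Let us check these hypotheses against the known mechanisms. Coherent energy loss is the delicate one, because it moves particles in rapidity. Following Arleo and Peign\'e~\cite{AP}, the nuclei shift the pair in opposite directions by $\delta_1,\delta_2\geq0$. A quarkonium seen at $y$ was thus produced at $y_0=y+\delta_1-\delta_2$. Adding shadowing and absorption to their formula gives, at fixed $\omega$,
\begin{equation}
F_\omega=\int \rmd P_1(\delta_1)\,\rmd P_2(\delta_2)\; \frac{\sigma(y_0)}{\sigma(y)}\; G_1(y_0)\,G_2(y_0) . \label{model}
\end{equation}
Here $\sigma$ is the p+p rapidity distribution and $G_i$ the gluon modification in nucleus $i$. The weight $P_i$ contains the quenching weight, its Jacobian and the probability to escape absorption. It can be any positive measure. Both $P_i$ and $G_i$ may depend freely on $s_i$ and $\omega$. As in~\cite{AP}, $P_i$ may also depend on the observed rapidity. Removing nucleus $i$ amounts to setting $\delta_i=0$ with unit weight and $G_i=1$.

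\medskip\noindent
\textbf{Result 1.} \emph{If $\ln\sigma$ is concave, and if the gluon modifications do not decrease with $x$ over the range probed, then $F_\omega\geq f_\omega g_\omega$, which gives (I).}
\medskip

Indeed, $y$ and $y_0$ both lie between $y-\delta_2$ and $y+\delta_1$, and have the same sum as these two end points. Concavity of $\ln\sigma$ then gives
\begin{equation}
\frac{\sigma(y_0)}{\sigma(y)}\;\geq\;\frac{\sigma(y+\delta_1)}{\sigma(y)}\;\frac{\sigma(y-\delta_2)}{\sigma(y)} .
\end{equation}
The momentum fractions are $x_1\propto \rme^{-y_0}$ and $x_2\propto \rme^{y_0}$. The shift due to one nucleus therefore raises the $x$ at which the other one is probed, and
\begin{equation}
G_1(y_0)\geq G_1(y+\delta_1), \qquad G_2(y_0)\geq G_2(y-\delta_2) .
\end{equation}
With these three inequalities, the integral~(\ref{model}) is bounded below by a product of two integrals, which are $f_\omega$ and $g_\omega$.

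For energy loss alone, the product was found in~\cite{AP} to be a good approximation. We now see that its error has a definite sign, whatever the quenching weights, and that shadowing pushes in the same direction. The first condition is met by a Gaussian, and by the form $[1-(2M_\perp/\sqrt{s})\cosh y]^n$ fitted to p+p data in~\cite{AP}. The second holds up to the antishadowing peak. If one nucleus is probed beyond it, with $\rmd\ln G/\rmd\ln x\geq-\eta$, and if $\delta_i\leq\ln2$ as in~\cite{AP}, the same argument gives $F_\omega\geq2^{-\eta}f_\omega g_\omega$.

Hypothesis (O) holds when $f_\omega$ and $g_\omega$ decrease with one common parameter, such as the size of the pair, because two decreasing functions of one variable have a non-negative covariance (Chebyshev's inequality). This covers feed-down from larger states and the double colour filtering of~\cite{KPPS}. It is not guaranteed when a recoiling gluon~\cite{FFLR} raises one $x$ while lowering the other, hence the interest of limits that do without it.

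When (I) and (O) hold, $F\geq fg$ at every point. The formula of~\cite{GdC07,GdC09}, used with the true $f$ and $g$, can then only \emph{underestimate} the anomalous suppression, in any centrality class.

The excess over the product can be bounded too. For absorption with a fluctuating cross-section $\sigma_\omega$,
\begin{equation}
F\leq fg+\kappa\,(1-f)(1-g), \qquad \kappa=\overline{\sigma_\omega^2}\,/\,\overline{\sigma_\omega}^{\,2}-1 . \label{kappa}
\end{equation}
To see this, note that $1-f_\omega$ is an increasing concave function of $\sigma_\omega$, vanishing at zero. Let $X=\sigma_\omega/\overline{\sigma_\omega}$ and $Y=(1-f_\omega)/(1-f)$. Then $Y-X$ has zero average and changes sign once, from positive to negative, while $X+Y$ increases. Hence $\overline{Y^2}-\overline{X^2}=\overline{(Y-X)(X+Y)}\leq0$, and the variance of $f_\omega$ is at most $\kappa(1-f)^2$. The same holds for $g_\omega$, and the Cauchy-Schwarz inequality gives~(\ref{kappa}). Including shadowing factors $G_i\leq1$ that do not depend on $\omega$ preserves it, since $G(1-f)\leq1-Gf$. The product rule has $\kappa=0$, and the Gaussian dipole distribution of~\cite{KPPS} has $\kappa=1$. I have not derived~(\ref{kappa}) for energy loss, and use it for upper limits only.

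Two proposed mechanisms fall outside equation~(\ref{model}) and may violate (I): the mutual boosting of saturation scales~\cite{KPPS} and the Colour Glass Condensate production of~\cite{KLNT}. Nothing is claimed about them.

\section{Over the whole nucleus, black cores and an exact range} \label{S:range}

Let us label a position $s_i$ by the fraction $m_i$ of nucleons lying closer to the axis of the nucleus. Then $m_1$ and $m_2$ are independent and uniform on $[0,1]$. The crudest model gives each nucleus a \emph{black core}: nothing survives if $m_1<u$ or $m_2<v$, and nothing happens otherwise. It has $\Delta_+=u$ and $\Delta_-=v$, and its loss in class $C$ is
\begin{equation}
\Lambda_C(u,v)=1-\langle c\;\theta(m_1-u)\,\theta(m_2-v)\rangle/\phi ,
\end{equation}
where $\theta$ is the step function. This is a geometric quantity.

\medskip\noindent
\textbf{Result 2.} \emph{For any class, the values of $(\Delta_+,\Delta_-,1-R_C)$ reached by the models obeying (S) and $F=\overline{f_\omega g_\omega}$ are exactly the convex hull of the surface $(u,v,\Lambda_C(u,v))$, with $0\leq u,v\leq1$. Allowing the inequality in (I) does not change the lowest $R_C$.}
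\medskip

Because of (S), $f_\omega(m)$ is the cumulative distribution of a random variable $U$ in $[0,1]$, any missing weight being put at $U=1$. In the same way, $g_\omega(m)$ is that of a variable $V$. Let us draw $\omega$, then $U$ and $V$ independently at fixed $\omega$. Denoting this average by $\mathrm{E}$, we have $\overline{f_\omega g_\omega}=\mathrm{E}\,[\theta(m_1-U)\theta(m_2-V)]$ almost everywhere, so that
\begin{equation}
\Delta_+=\mathrm{E}\,U, \qquad \Delta_-=\mathrm{E}\,V, \qquad 1-R_C=\mathrm{E}\,\Lambda_C(U,V) . \label{mix}
\end{equation}
This is an average of points of the surface, and so lies in its convex hull. Conversely, any distribution of $(U,V)$ defines an allowed model, by taking $\omega=(U,V)$. Finally, a strict inequality in (I) can only increase $R_C$.

The product $F=fg$ corresponds to independent $U$ and $V$. Under (O), we have $F\geq fg$, so lower limits need only be proved in that case.

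The argument applies unchanged to several A+A classes at once. It also applies to centrality selected p+A data, if one trusts them, since each such point is the average of a known function of $U$ or $V$. The fit of~\cite{GdC07} is thus replaced by a linear programme on the distribution of $(U,V)$, whose two extrema cannot be improved without further hypotheses. For central classes, explicit limits can be obtained by hand, as we shall now see.

\section{In central collisions, a floor and a ceiling} \label{S:central}

The position $m_1$ of the hard collisions in class $C$ has a density $\ell(m)$, equal to the convolution of $c$ and $t$ divided by $\phi$. Let
\begin{equation}
L(u)=\int_0^u\ell(m)\,\rmd m, \qquad \gamma=\ell(0)=\frac{1}{\phi}\int \rmd^2b\;c(b)\,t(b)\;\leq\;\frac{1}{\phi} . \label{gamma}
\end{equation}
The convolution of two non-negative, radially non-increasing functions is radially non-increasing. Indeed, each is a superposition of centred discs, and two discs overlap less as they move apart. For a central class, $\ell$ is therefore non-increasing, $L$ is concave, and $L(u)\leq\gamma u$.

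\medskip\noindent
\textbf{Result 3.} \emph{For a central class, (I) and (S) imply}
\begin{equation}
R_C\;\geq\;1-L(\Delta_+)-L(\Delta_-)\;\geq\;1-\gamma\,(\Delta_++\Delta_-) . \label{floorA}
\end{equation}
\emph{If (O) also holds,}
\begin{equation}
R_C\;\geq\;1-L(\Delta_+)-R_+L(\Delta_-)\;\geq\;1-\gamma\,(1-R_+R_-) . \label{floorB}
\end{equation}
\emph{On the other side, (S) and equation~(\ref{kappa}) imply}
\begin{equation}
R_C\;\leq\;R_+R_-+\left(\frac{1+\kappa}{\phi}-1\right)\Delta_+\Delta_- . \label{ceiling}
\end{equation}

The floors come from one geometric inequality. A collision is lost either in the first core, with probability $L(u)$, or in the second core but outside the first. Consider the density in $m_1$ of the collisions lying in the second core. It is the convolution of $c/\phi$ with $t$ restricted to that core, so it is non-increasing, and its integral is $L(v)$. The interval $u<m_1<1$ thus holds at most a fraction $1-u$ of it, and
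\begin{equation}
\Lambda_C(u,v)\;\leq\;L(u)+(1-u)\,L(v) . \label{key}
\end{equation}
Let us insert this in~(\ref{mix}). Concavity gives $\mathrm{E}\,L(U)\leq L(\Delta_+)$ and $\mathrm{E}\,L(V)\leq L(\Delta_-)$. Bounding $1-U$ by one yields~(\ref{floorA}). For independent $U$ and $V$, the factor $1-U$ averages to $R_+$. This yields~(\ref{floorB}), since $\Delta_++R_+\Delta_-=1-R_+R_-$, and proves~(\ref{main}).

For the ceiling, let us write~(\ref{kappa}) as
\begin{equation}
F\leq1-(1-f)-(1-g)+(1+\kappa)(1-f)(1-g) .
\end{equation}
Both $\ell$ and $1-f$ are non-increasing in $m$, so Chebyshev's inequality gives $\langle c\,(1-f)\rangle/\phi\geq\Delta_+$, and likewise for $g$. Since $c\leq1$, the last term contributes at most $(1+\kappa)\Delta_+\Delta_-/\phi$, which gives~(\ref{ceiling}).

How much is lost in these floors? A black core in nucleus 1 and a uniform factor $g=R_-$ obey all three hypotheses and give $R_C=R_-[1-L(\Delta_+)]$. This exceeds the first floor in~(\ref{floorB}) by
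\begin{equation}
R_+L(\Delta_-)-\Delta_-\,[1-L(\Delta_+)]\;\leq\;(\gamma-1)\,\Delta_- .
\end{equation}
That floor is thus reached in minimum bias collisions, and whenever $R_-=1$. Otherwise it is within $(\gamma-1)\Delta_-$ of the best possible one. Taking $R_-=1$ and a small core shows that $\gamma$ cannot be replaced by a smaller number in~(\ref{main}).

Without (O), the best floor has a closed form under a condition on the geometry alone.

\medskip\noindent
\textbf{Result 4.} \emph{Let $\Delta=\Delta_++\Delta_-\leq1$. If the class is central and $\rme^m\ell(m)$ does not decrease on $[0,\Delta]$, the lowest baseline allowed by (I) and (S) is exactly}
\begin{equation}
R_C^{min}=1-L(\Delta) . \label{exact}
\end{equation}

It is reached by taking $(U,V)=(\Delta,0)$ with probability $\Delta_+/\Delta$, and $(0,\Delta)$ otherwise. To see that nothing is lower, let $\lambda=\ell(\Delta)$. From~(\ref{key}) and $1-u\leq\rme^{-u}$,
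\begin{equation}
\fl \Lambda_C(u,v)-\lambda(u+v)\leq\int_0^u[\ell(m)-\lambda]\,\rmd m+\int_0^v[\rme^{-u}\ell(m)-\lambda]\,\rmd m . \label{dual}
\end{equation}
If $u\geq\Delta$, then $\rme^{-u}\ell(m)\leq\rme^{-\Delta}\ell(0)\leq\lambda$. The second integral is not positive, and the first is at most $L(\Delta)-\lambda\Delta$. If $u<\Delta$, we have $\rme^{-u}\ell(m)\leq\ell(m+u)$ for $m\leq\Delta-u$, and $\rme^{-u}\ell(m)\leq\rme^{-u}\ell(\Delta-u)\leq\lambda$ beyond. The second integral is then at most $\int_u^\Delta[\ell(m)-\lambda]\,\rmd m$. In both cases, the right-hand side of~(\ref{dual}) is at most $L(\Delta)-\lambda\Delta$. Averaging over $(U,V)$ gives $1-R_C\leq L(\Delta)$.

\section{A word on head-on collisions} \label{S:headon}

When the class shrinks to $b=0$, we have $m_1=m_2$ and $\ell\propto T$, so that $\Lambda_C(u,v)=L(\max(u,v))$. Since $\max(u,v)\leq\min(u+v,1)$, concavity gives~(\ref{exact}) with no further condition. Since $\max(u,v)\leq u+v-uv$, it also gives $R_C\geq1-L(1-R_+R_-)$ under (O).

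For uniform spheres, $T\propto(1-m)^{1/3}$ and $1-L(u)=(1-u)^{4/3}$. The two floors become
\begin{equation}
\fl R_{AA}^{cold}(b=0)\geq(R_++R_--1)^{4/3} \quad\mbox{and, with (O),}\quad R_{AA}^{cold}(b=0)\geq(R_+R_-)^{4/3} .
\end{equation}
If $F=fg$ and $R_+\leq R_-$, there is also a ceiling. It follows from $\min(1-U,1-V)^{4/3}\leq(1-U)(1-V)^{1/3}$, independence and concavity:
\begin{equation}
R_{AA}^{cold}(b=0)\leq R_+R_-^{1/3} .
\end{equation}
It is reached when $g$ is a black core and $f=(R_+/R_-)\,g$.

These formulae show what a choice of shape hides. Let us take $R_+=0.63$ and $R_-=0.90$, the values used in the next section. The average of $[T/T(0)]^k$ is $3/(k+3)$ in p+A and $4/(k+4)$ in head-on collisions. Losses linear and quadratic in $T$ then give baselines of 0.54 and 0.53, which suggests that the shape hardly matters. In fact, still with $F=fg$, the two examples above give 0.49 and 0.61, and no shape obeying (S) can leave the interval from 0.47 to 0.61.

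\section{At RHIC, $J/\psi$ without a fit}

The Au+Au geometry can be taken from table~I of~\cite{PHENIX11A}. The average numbers of binary collisions are 783.2, 300.8, 94.2 and 14.5 in the 0--20, 20--40, 40--60 and 60--92\% classes, hence 240 in minimum bias. With $\sigma_{NN}=42$~mb, this corresponds to $\sigma_{AA}=678$~fm$^2$. The 0--20\% class has $\phi=0.652$, so that $\gamma\leq1.54$ by~(\ref{gamma}).

The 0--5\% class has 1067 binary collisions and $\phi=0.222$. I describe it by a sharp cut, $\pi b_C^2=33.9$~fm$^2$. A Woods-Saxon density of radius $R_A=6.38$~fm and diffuseness 0.54~fm has $T(0)=2.16$~fm$^{-2}$. Its thickness stays below the parabola $T(0)(1-s^2/2R_A^2)$ for $|s|<8$~fm, which is all we need for cores with $u\leq0.5$. The average of $b^2$ over the selected disc is $b_C^2/2$. The average of $s^2$ in a core is at least $u/2\pi t(0)$, because $t\leq t(0)$. Thus
\begin{equation}
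\fl L(u)\leq\frac{\pi b_C^2\,t(0)}{\phi}\;u\left[1-\frac{b_C^2}{4R_A^2}-\frac{u}{4\pi t(0)R_A^2}\right]\leq1.57\,u-0.29\,u^2 . \label{L05}
\end{equation}

To allow a direct comparison with~\cite{GdC09}, I use the same d+Au data~\cite{PHENIX08}, but only their three minimum bias points:
\begin{eqnarray}
R_{dAu}(-1.7)&=&0.90\pm0.08\pm0.19, \nonumber\\
R_{dAu}(0)&=&0.85\pm0.07\pm0.15, \\
R_{dAu}(+1.7)&=&0.63\pm0.06\pm0.11 . \nonumber
\end{eqnarray}
The variation inside each rapidity bin is ignored. The resulting limits are given in table~\ref{Tab1}.

\begin{table}[htb]
\caption{Limits on the cold $J/\psi$ baseline in Au+Au collisions, for the central values of $R_{dAu}$ and $\epsilon_\pm=0$. The columns are the floor~(\ref{floorA}), the floor~(\ref{floorB}) and the ceiling~(\ref{ceiling}) for $\kappa=0$. The 0--20\% floors use the cruder estimate $L(u)\leq1.54\,u$.} \label{Tab1}
\begin{center}
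\begin{tabular}{lcccccc}
\br
 & \multicolumn{3}{c}{$|y|=1.7$} & \multicolumn{3}{c}{$y=0$} \\
Class & without (O) & with (O) & ceiling & without (O) & with (O) & ceiling \\
\mr
0--100\% & 0.53 & 0.57 & 0.57 & 0.70 & 0.72 & 0.72 \\
0--20\%  & 0.28 & 0.33 & 0.59 & 0.54 & 0.57 & 0.73 \\
0--5\%   & 0.30 & 0.36 & 0.70 & 0.54 & 0.58 & 0.80 \\
\br
\end{tabular}
\end{center}
\end{table}

The forward $R_{AuAu}$ measured in central collisions is about 0.2~\cite{PHENIX11A}, below the floors. For these central values, no profile obeying (I) and (S) can account for it, not even the step of~\cite{MFV}. This is not a significant exclusion with this data set, however. Adding the quoted uncertainties in quadrature, and leaving out the global and geometric ones, the 0--5\% floor is $0.36\pm0.25$. Antishadowing at backward rapidity would lower it by about $\epsilon_-$. The 2008 data have systematic uncertainties smaller by up to a factor of two~\cite{PHENIX11d}, and can be inserted in~(\ref{floorB}) and~(\ref{L05}) as they stand.

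Let us come to the question asked in~\cite{GdC09}: can the anomalous suppression be the same at mid and forward rapidity? It is best put to minimum bias Au+Au collisions, where the shape drops out. Writing $R_0=R_{dAu}(0)$, equations~(\ref{floorB}) and~(\ref{ceiling}) show that a positive answer requires
\begin{equation}
\frac{R_{AuAu}(1.7)}{R_{AuAu}(0)}\;\geq\;\frac{R_+R_-}{R_0^2+\kappa\,(1-R_0)^2} . \label{rapidity}
\end{equation}
The right-hand side is 0.78 for $\kappa=0$ and 0.76 for $\kappa=1$. The measured ratio is about 0.6 in the collisions that provide most of the yield~\cite{PHENIX07}. The three d+Au points give the right-hand side a 50\% uncertainty, so I do not settle the question. But~(\ref{rapidity}) shows that neither the profile nor colour filtering of this strength stands in the way. What is needed is a better normalisation of three minimum bias measurements.

\section{At LHC, what the usual baseline now means}

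To conclude, let us look at the $\Upsilon(1S)$ at $\sqrt{s_{NN}}=5.02$~TeV. For $|y|<1.93$, the gluons have $x$ of about $10^{-2}$ or less, where the conditions of Result~1 are expected to hold and antishadowing should be small. The CMS experiment measures $R_{pPb}=0.806\pm0.024\pm0.059$, with a 4.2\% global uncertainty and no visible rapidity dependence~\cite{CMS22}. In minimum bias Pb+Pb collisions and a slightly wider rapidity range, it finds $R_{AA}=0.376\pm0.013\pm0.035$~\cite{CMS19}.

Ignoring correlations between uncertainties, the cold baseline is at least $0.65\pm0.12$ with (O), and $0.61\pm0.14$ without. The survival probability beyond cold effects is then at most $0.58\pm0.12$ and $0.61\pm0.16$, respectively. The first number is the customary ratio to the product. It can now be read as an upper limit, valid for any sharing of the p+Pb suppression between shadowing, energy loss and absorption that obeys (I) and (O).

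The same goes for light ions. In minimum bias collisions, $F\geq fg$ gives
\begin{equation}
\frac{R^{cold}_{AA}(y)}{R_{pA}(y)\,R_{pA}(-y)}\;\geq\;1
\end{equation}
without even using (S), provided that the p+A and A+A data refer to the same energy. A measured quarkonium double ratio below one thus calls for an effect outside (I) and (O). Results~2 to~4 extend this test to centrality selected collisions, with no need for a centrality selection in p+A.

\end{document}
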